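\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\hv}{h^\vee}

\begin{document}
\title{Classification of unitary coset theories with abelian isotropy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All unitary $\g/u(1)^d$ coset chiral algebras are found. Here $\g$ is reductive, the levels are arbitrary nonzero noncritical complex numbers, and the constraints may be null. The irreducible unitary modules of these algebras are classified. The main tool is a general theorem: if an abelian coset or a compact orbifold of a vertex operator algebra has no ghosts, then each of its charged sectors is definite.
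\end{abstract}

In \cite{B} Bratchikov realized the $\g/u(1)^d$ coset theories \cite{GKO} for reductive $\g$ as constrained WZNW models and constructed currents and primary fields for them. In that construction the levels are positive integers and the constraints are diagonal. Here we allow complex levels and any constraints from the Cartan subalgebra. We determine which of the resulting theories are unitary, and for each of these we find the complete list of unitary primary fields. The unitary structure is not assumed to come from a real form of $\g$.

Parafermions at positive integer level go back to \cite{FZ,G}. They are unitary, and their irreducible modules were classified in \cite{DR}. Dixon, Peskin and Lykken \cite{DPL} determined which affine modules with unitary top give ghost-free modules of $su(1,1)/u(1)$. Other noncompact gaugings were studied in \cite{BH}. Recently Adamovi\'c and Wang \cite{AW} classified the irreducible highest weight modules of the $sl_2$ parafermion algebra at every nonzero level. Unitarity is known to pass from a regular completely unitary algebra to its simple CFT-type extensions \cite{CGGH}, and from a module to the algebra \cite{KMP}. To our knowledge the classifications I and II below are new. So is statement III, which needs no rationality assumption.

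Let $\g=\g_1+\ldots+\g_\ell+\mathfrak z$, with $\g_i$ simple and $\mathfrak z$ abelian. Fix complex levels $k_i\ne0,-\hv_i$. Let $x\cdot y$ be the invariant form which is nondegenerate on $\mathfrak z$ and equals $k_i(x,y)$ on $\g_i$, where long roots have $(\alpha,\alpha)=2$. The currents obey
\[
[x(m),y(n)]=[x,y](m+n)+m\,x\cdot y\,\delta_{m+n,0}.
\]
Let $V$ be the simple vertex operator algebra which they generate. We identify the Cartan subalgebra $\h$ with its dual by the dot product, so that the root lattice $Q$ lies in $\h$.

A positive energy $V$-module $W$ on which $\h$ is diagonalizable decomposes as \cite{LW}
\[
W=\bigoplus_\mu\Omega(W)_\mu\otimes F^\h_\mu .
\]
Here $F^\h_\mu$ is a Fock module, and $\Omega(W)_\mu$ consists of the vectors of charge $\mu$ killed by $\h(n)$, $n>0$. We write $\Omega=\Omega(V)$. The algebra
\[
N=\Omega_0=N^1\otimes\ldots\otimes N^\ell
\]
is the product of the parafermion algebras of the $\g_i$, with conformal vectors $\omega^i$. It has no vectors of weight one.

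We use two standard facts \cite{LL}. In a module over a simple vertex algebra, $Y(u,z)w\ne0$ whenever $u,w\neq0$. By associativity, a product of modes of $u$ and $v$ applied to $w$ is a combination of modes of the vectors $u_{(j)}v$ applied to $w$. Hence the charges of an irreducible $W$ fill a coset of $Q$, and each $\Omega(W)_\mu$ in this coset is an irreducible $N$-module.

Take any subspace $\fa\subset\h$ of dimension $d$ and impose $x(z)\approx0$ for $x\in\fa$. Put
\[
\fa_0=\fa\cap\fa^\perp,\qquad \fb=\fa^\perp/\fa_0,\qquad \Lambda=Q\cap\fa^\perp ,
\]
and let $\bar\la\in\fb$ be the image of $\la\in\fa^\perp$. The currents of $\fa_0$ are central in the commutant of the constraints. As in \cite{B}, we divide by the ideal which they generate. This gives the chiral algebra of the constrained model,
\begin{equation}\label{C}
C=\bigoplus_{\la\in\Lambda}C^\la,\qquad C^\la=\Omega_\la\otimes F^\fb_{\bar\la},
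\end{equation}
with conformal vector $\sum\omega^i+\omega^\fb$, where $\omega^\fb$ is that of the free bosons. For $\fa_0=0$ it is the usual coset algebra.

All vertex operator algebras below are graded by nonnegative integers, have a one-dimensional weight zero space, and carry an invariant bilinear form $B$ with $B(\one,\one)=1$. Automorphisms fix the conformal vector. An {\em involution} is an antilinear automorphism $\theta$ with $\theta^2=1$. Write $Y(z^{L_0}u,z)=\sum u_nz^{-n}$. A Hermitian form on a module is {\em invariant} if
\begin{equation}\label{adj}
u_n^\dagger=\bigl(e^{L_1}(-1)^{L_0}\theta u\bigr)_{-n}.
\end{equation}
It suffices to check this on strong generators. The form $\langle u,v\rangle=B(\theta u,v)$ is invariant, and its radical is the maximal ideal. The algebra is {\em unitary} if this form is positive definite for some $\theta$; see \cite{DL,CKLW,KMP}. We write $\|u\|^2=\langle u,u\rangle$ also for indefinite forms.

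\medskip\noindent{\bf I.} {\em The algebra $C$ is unitary if and only if the following two conditions hold.

{\rm(a)} For each $i$, either $k_i$ is a positive integer, or $\g_i=sl_2$ and $k_i$ is real with $k_i<-2$.

{\rm(b)} $\la\cdot\la>0$ for every $\la$ in the real span of $\Lambda$ which does not belong to $\fa$.}

\medskip
For example, take $\g=sl_2+sl_2$ at levels $k\in\Z_{>0}$ and $-K<-2$, with the diagonal constraint. Then $\Lambda=\Z(\alpha_1-\alpha_2)$, and the theory is unitary exactly for $K\ge k$. The endpoint is a null gauging.

To describe the primary fields we use the compact involution on the factors of positive level. On the other factors we use the $su(1,1)$ involution $\theta e=f$, $\theta h=-h$. The irreducible unitary weight modules $R$ of $su(1,1)$ are the trivial module, the principal and complementary series, and the modules $D_j^\pm$, $j>0$, with extreme $h$-eigenvalue $\pm2j$ \cite{P}. Let $L_k(R)$ be the irreducible affine module of level $k$ with top $R$.

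Call $W=W_1\otimes\ldots\otimes W_\ell\otimes F^{\mathfrak z}_0$ {\em allowed} if $W_i$ is an integrable highest weight module when $k_i>0$, and $W_i=L_{k_i}(R_i)$ when $k_i<-2$. Here $R_i$ is unitary, and $j\le -k_i/2$ if $R_i=D^\pm_j$.

By (b), the real span of $\bar\Lambda$ has an orthonormal basis. Completing it to an orthonormal basis of $\fb$, we get a positive definite real form $\fb_\R\supset\bar\Lambda$. Let $\theta=-1$ on $\fb_\R$. We shall see that these choices give a unitary structure on $C$. Any other one is conjugate to it by an automorphism \cite{CKLW}. Modules over $C$ and $N^i$ are understood to be sums of finite-dimensional $L_0$-eigenspaces, with energy bounded below.

\medskip\noindent{\bf II.} {\em Assume {\rm(a)} and {\rm(b)}. The irreducible unitary $C$-modules are exactly
\begin{equation}\label{M}
M(W,\mu,p)=\bigoplus_{\la\in\Lambda}\Omega(W)_{\mu+\la}\otimes F^\fb_{p+\bar\la},
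\end{equation}
where $W$ is allowed, $\mu$ is a charge of $W$, $p\in\fb_\R$, and
\begin{equation}\label{int}
p\cdot\bar\la-\mu\cdot\la\in\Z\qquad(\la\in\Lambda).
\end{equation}}

We begin by showing that the neutral sector controls the signs of all other sectors. For this step let $V$ be {\em any} simple vertex operator algebra with an involution $\theta$. Let $\h\subset V_1$ be a $\theta$-stable abelian subalgebra, possibly zero, on which $x(1)y=(x\cdot y)\one$ is nondegenerate. Assume that the zero modes of $\h_\R=\{x\in\h:\theta x=-x\}$ are diagonalizable with real eigenvalues. Let $G$ be a compact group of automorphisms which commutes with $\theta$, fixes $\h$ pointwise, and contains $e^{ix(0)}$ for $x\in\h_\R$.

\medskip\noindent{\bf III.} {\em If the form of $\theta$ is positive definite on $\Omega^G$, then it is definite on every $G$-isotypic component of $\Omega$. The signs define an automorphism $\varepsilon$ of $V$, and the form of the involution $\theta\varepsilon$ is positive definite on all of $\Omega$.}

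\medskip
To prove this, let $W$ be a positive energy module with a nondegenerate invariant form, on which $L_0$ and $\h_\R$ are diagonalizable with real eigenvalues. Let $U\subset\Omega_\la$ be a space of quasiprimary vectors of weight $\Delta\ge1$. Let $E\subset\Omega(W)_\mu$ lie in one $L_0$-eigenspace. For $u\in\Omega_\la$ we have the factorization \cite{LW}
\begin{equation}\label{Z}
\begin{gathered}
Y(u,z)=E^-(\la,z)E^+(\la,z)Z(u,z),\\
E^\mp(\la,z)=\exp\Bigl(\pm\sum_{n>0}\frac{\la(\mp n)}{n}z^{\pm n}\Bigr),
\end{gathered}
\end{equation}
where $Z(u,z)$ commutes with $\h(n)$ for $n\ne0$. Thus for $u\in U$ and $w\in E$,
\[
\sum_n z^nu_{-n}w=E^-(\la,z)\sum_nz^nZ_n(u\otimes w),
\]
with linear maps $Z_n:U\otimes E\to\Omega(W)_{\la+\mu}$. Since $\la(n)^\dagger=\la(-n)$, taking scalar products gives
\begin{equation}\label{gen}
\sum_nq^n\langle u_{-n}w,u'_{-n}w'\rangle
=(1-q)^{-\la\cdot\la}\sum_nq^n\langle Z_n(u\otimes w),Z_n(u'\otimes w')\rangle .
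\end{equation}

We estimate the left side by the commutator formula, as is done in \cite{KMP}. Put $u^*=(-1)^\Delta\theta u$, so that $u^*_{(2\Delta-1)}u'=\langle u,u'\rangle\one$. For large $n$ we have $u^*_nw'=0$, and therefore
\[
\langle u_{-n}w,u'_{-n}w'\rangle=\sum_{j=0}^{2\Delta-1}\binom{n+\Delta-1}{j}\langle w,(u^*_{(j)}u')_0w'\rangle .
\]
This is a polynomial in $n$, and its term of degree $2\Delta-1$ is $\langle u,u'\rangle\langle w,w'\rangle n^{2\Delta-1}/(2\Delta-1)!$. So both series in (\ref{gen}) converge for $0<q<1$, and
\begin{equation}\label{lim}
\lim_{q\to1^-}(1-q)^{2\Delta-\la\cdot\la}\sum_nq^n\|Z_n\xi\|^2=\|\xi\|^2\qquad(\xi\in U\otimes E).
\end{equation}

Now take $W=V$. The isotypic components $V^\pi$ are mutually orthogonal. Each has a single charge, because $e^{ix(0)}$ is central in $G$. The lowest weight space of $V^\pi$ is nondegenerate and is killed by $L_1$ and by $\h(n)$, $n>0$. It therefore contains a definite irreducible $G$-subspace $U_\pi$, which for nontrivial $\pi$ can serve as $U$. The maps $Z_n$ commute with $G$, and $\theta V^\pi=V^{\bar\pi}$.

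Let $\pi$ be nontrivial and let $E\subset\Omega^\pi$ be any homogeneous irreducible $G$-subspace. The form on $E$ is positive, negative or zero. Apply (\ref{lim}) to the invariant vector $\xi\in U_{\bar\pi}\otimes E$. All $Z_n\xi$ lie in $\Omega^G$, so the sign of $E$ cannot be opposite to that of $U_{\bar\pi}$. Hence $\Omega^\pi$ is semidefinite. Being nondegenerate, it is definite, with a sign $\varepsilon(\pi)=\varepsilon(\bar\pi)$.

Next apply (\ref{lim}) to a nonzero vector of type $\pi''$ in $U_\pi\otimes U_{\pi'}$. This gives $\varepsilon(\pi'')=\varepsilon(\pi)\varepsilon(\pi')$ whenever $\pi''\subset\pi\otimes\pi'$. So the operator equal to $\varepsilon(\pi)$ on $V^\pi$ is an automorphism commuting with $\theta$. This proves III.

Formula (\ref{lim}) also has a consequence for modules.

\medskip\noindent$(*)$ {\em If $\Omega$ is positive definite, $W$ is irreducible, and one nonzero sector $\Omega(W)_\mu$ is positive definite, then $\Omega(W)$ is positive definite.}

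\medskip\noindent
Indeed, for $E\subset\Omega(W)_\nu$ with $\nu\ne\mu$, take for $U$ the lowest weight space of $\Omega_{\mu-\nu}$.

We return to current algebras and compute some signatures by deforming the level. Let $\g$ be simple and let $k\ne0,-\hv$ be real. Let $\hat R$ be the affine module induced from $R$. We need two cases:

(i) the involution is the compact one, $\theta_0$, and $R$ is trivial;

(ii) $\g=sl_2$ with the $su(1,1)$ involution, $k=-K<-2$, and $R$ is unitary.

\noindent
Fix a degree and a charge. Take the basis of ordered monomials in modes of root vectors and of an orthonormal Cartan basis, with the Cartan modes on the left. The monomials containing a Cartan mode span an orthogonal complement to $\Omega(\hat R)$. The other monomials project to a basis of $\Omega(\hat R)$, whose Gram matrix is continuous in $k\neq0$.

Rescale every mode by $|k|^{-1/2}$. As $|k|\to\infty$ only complete contractions survive, so the full Gram matrix tends to a nondegenerate diagonal one. Each root mode contributes the sign of $k$ in case (i), and a plus sign in case (ii). The signature of $\Omega(\hat R)$ keeps its limiting value as long as the form is nondegenerate.

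The lowest component of the radical, of degree $n\ge1$ say, is killed by all positive modes. By the Sugawara formula, the Casimir operator of $\g$ there exceeds its value on $R$ by $2n(k+\hv)$. In case (i) its eigenvalues in degree $n$ lie between $0$ and $2n(n+\hv-1)$. This forces $-\hv\le k\le n-1$. Neutral root monomials of degree two have two factors. Hence, for the parafermion algebra of $\g$,
\begin{equation}\label{low}
\begin{array}{l}
\mbox{the $\theta_0$-form is positive definite on $N_2$ if $k<-\hv$ or $k>1$,}\\
\mbox{and on $N_3$ if $k>2$.}
\end{array}
\end{equation}

In case (ii) write the Casimir eigenvalue on $R$ as $2\nu^2-\frac12$. The degree $n$ subspace is the tensor product of $R$ with a sum of integer spins at most $n$. By Kostant's theorem \cite{Ko}, the Casimir eigenvalues on it have the form $2(\nu+m)^2-\frac12$ with integers $|m|\le n$. A radical thus requires $m(2\nu+m)=-n(K-2)$, and then
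\[
2|{\rm Re}\,\nu|=|m|+\frac{n(K-2)}{|m|}\ge K-1 .
\]
For $D_j^\pm$ we may take $\nu=j-\frac12$, and all other unitary $R$ have $|{\rm Re}\,\nu|\le\frac12$. So $\hat R$ is irreducible and $\Omega(\hat R)$ is positive definite, unless $R=D^\pm_j$ with $j\ge K/2$. At $j=K/2$ the space $\Omega(\hat R)$ is semidefinite by continuity, so $\Omega(L_k(R))$ is positive definite. This is the positivity found in \cite{DPL}. Since integrable modules are unitary, $\Omega(W)$ is positive definite for every allowed $W$.

Assume (a) and (b). To construct the modules (\ref{M}) we use Li's operator \cite{Li}
\[
S_x(z)=z^{x(0)}\exp\Bigl(-\sum_{n>0}\frac{x(n)}{n}(-z)^{-n}\Bigr),\qquad x\in\h .
\]
On a subalgebra where $x(0)$ has integer eigenvalues, the operators $Y(S_x(z)u,z)$ define a new module structure, with all charges shifted by $x$. For every $x$ one has $S_x(1)Y(v,z)=Y(S_x(1+z)v,z)S_x(1)$. In particular
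\begin{equation}\label{shift}
S_x(1)Y(v,z)u=(1+z)^{-x\cdot\la}\,Y(v,z)u\qquad(u\in\Omega_\la,\ v\in\Omega_{-\la}).
\end{equation}

Lift $p$ to $\tilde p\in\fa^\perp$ and put $x=\tilde p-\mu$. By (\ref{int}), the shift applies to the subalgebra of $V$ with charges in $\Lambda$. Shift the part of $W$ with charges in $\mu+\Lambda$. Take the vectors killed by $\fa(n)$, $n\ge0$, and divide by the images of $\fa_0(-n)$, $n>0$. The result is the $C$-module (\ref{M}). A vector $u\in\Omega_\la$ acts on it by
\begin{equation}\label{act}
E^-(\bar\la,z)E^+(\bar\la,z)\,Z(u,z)\,z^{p\cdot\bar\la-\mu\cdot\la}.
\end{equation}

These fields and the currents of $\fb$ strongly generate $C$. Formula (\ref{act}) for $C=M(V,0,0)$ shows that $\theta$ on $\Omega$ and $\theta$ on $\fb$ combine to an involution of $C$. Give (\ref{M}) the product of the forms on $\Omega(W)$ and on the Fock spaces. This form is positive definite. We have
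\[
E^\mp(\la,z)^\dagger=E^\pm(-\la,z^{-1}),
\]
and the same identity holds for $\bar\la\in\fb_\R$. Also, $\Omega$ is stable under $L_0$ and $L_1$. So invariance of the form on $W$ under (\ref{Z}) implies invariance of the product form under (\ref{act}). It is invariant under the currents because $p+\bar\la\in\fb_\R$. Thus $C$ and the modules (\ref{M}) are unitary.

Their $L_0$-eigenspaces are finite-dimensional. Indeed, $L_0$ is the sum of the nonnegative operators $(\omega^i)_0$ and $(\omega^\fb)_0$. If $k_i<0$, then $(\omega^i)_0$ grows at least quadratically with the $i$-th component of $\la$. So a bound on $L_0$ bounds these components. It also bounds $\bar\la\cdot\bar\la=\la\cdot\la$, and hence the remaining components.

Let us prove that (a) and (b) are necessary. A unitary involution of $C$ need not be related to $\g$, and we use two observations to control it.

First, {\em if a compact group $\Gamma$ acts on a unitary algebra $C$ by linear or antilinear automorphisms, then some unitary involution commutes with $\Gamma$.} This is Cartan's fixed point argument; versions for linear automorphisms appear in \cite{CGGH,SY}. Let $X_n$ be the space of positive Hermitian forms on the weight space $C_n$. It is complete, simply connected and nonpositively curved. The forms of the unitary involutions make up a closed $\Gamma$-stable subset ${\cal U}\subset\prod X_n$.

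If $\theta$ and $\theta'$ are unitary, then $T=\theta\theta'$ is an automorphism which is a positive operator for the form of $\theta$. Its eigenvalues multiply under the products of $C$, so its real powers are automorphisms. The maps $\theta T^t$ are then unitary involutions, and their forms trace the geodesic from $\theta$ to $\theta'$. So every projection of ${\cal U}$ to a finite product of the $X_n$ is convex. Take the barycentre of one $\Gamma$-orbit in each $X_n$. In a finite product, barycentres are computed factor by factor and lie in the closed convex hull of the orbit. The resulting $\Gamma$-fixed point therefore belongs to ${\cal U}$.

Second, let $N$ be unitary with $N_1=0$. Then $N_2$ is a commutative algebra under $uv=u_{(1)}v$, with unit $\omega/2$ and with $B(uv,w)=B(v,uw)$. {\em If a $\theta$-stable subalgebra containing $\omega$ is a direct sum of ideals, then $\theta$ preserves each of them.} Indeed, the decomposition of a unital algebra into indecomposable ideals is unique, so $\theta$ permutes these. Distinct ones are orthogonal, since $B(u,v)=B(\omega/2,uv)$. As $B(\theta u,u)>0$ for $u\ne0$, the permutation is trivial.

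Suppose that $C$ is unitary. Choose $\theta$ commuting with the torus ${\rm Hom}(\Lambda,U(1))$ defined by the grading (\ref{C}). Then $\theta$ preserves $C^0=N\otimes F_0^\fb$ and its weight one space $\fb$. On $\fb_\R=\{y\in\fb:\theta y=-y\}$ we have $y\cdot y=\|y\|^2$, and the operators $y(0)$ are self-adjoint. Hence $\fb_\R$ is positive definite and contains $\bar\Lambda$. This is (b).

The commutant $N$ of $\fb$ in $C^0$ is $\theta$-stable. The second observation, applied to $N_2=\bigoplus N^i_2$, gives $\theta\omega^i=\omega^i$. Since $N^i$ is the kernel of $\sum_{j\ne i}(\omega^j)_0$ in $N$, it is unitary. So it remains to prove (a) when $\g$ is simple, of rank $r$, and $C=N$.

The central charge $c=k\dim\g/(k+\hv)-r$ equals $2\|\omega\|^2\ge0$. Thus $k$ is real, and $k>0$ or $k<-\hv$. Each positive root $\alpha$ defines an $sl_2$ of level $k_\alpha=2k/(\alpha,\alpha)$. Its parafermion conformal vector $\omega_\alpha\in N_2$ has central charge
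\[
c_\alpha=\frac{2(k_\alpha-1)}{k_\alpha+2}.
\]
Up to a nonzero factor, $\omega_\alpha$ is the projection of $e_\alpha(-1)f_\alpha(-1)\one$ to $N$. Hence these vectors span $N_2$. Projecting the Sugawara vector gives the identity \cite{DW}
\begin{equation}\label{sum}
\omega=\sum_{\alpha>0}t_\alpha\omega_\alpha,\qquad t_\alpha=\frac{k+(\alpha,\alpha)}{k+\hv}.
\end{equation}

Let $0<k<1$. The long roots define a simply-laced subalgebra of rank $r$, whose simple factors have a common Coxeter number $h'$. Its parafermion conformal vector $\omega'$ has central charge $c'=rh'(k-1)/(k+h')<0$. Since $c\ge0$, the commuting Virasoro vectors $\omega'$ and $\omega-\omega'$ are both nonzero. The Weyl group acts on $N$ and permutes the $\omega_\alpha$ in at most two orbits. So its fixed subalgebra in $N_2$ is the sum of the ideals $\mathbb C\omega'$ and $\mathbb C(\omega-\omega')$. Choose $\theta$ commuting with the Weyl group. The second observation gives $\theta\omega'=\omega'$, so $c'=2\|\omega'\|^2>0$. This is a contradiction.

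For $k>1$ and for $k<-\hv$, choose $\theta$ commuting with $\theta_0$. Then $\sigma=\theta\theta_0$ is a linear automorphism with $\sigma^2=1$. The $\theta_0$-form is positive where $\sigma=1$ and negative where $\sigma=-1$. By (\ref{low}), $\sigma=1$ on $N_2$, so $\theta\omega_\alpha=\omega_\alpha$. Thus $N$ is a unitary positive energy module for each of these Virasoro algebras, and $(\omega_\alpha)_0\ge0$.

Let $k<-\hv$ and $\g\ne sl_2$. Then $\hv>2$, so all $t_\alpha>1$ and all $c_\alpha>0$. From $\omega_\beta\omega_\beta=2\omega_\beta$ we get
\[
2B(\omega_\alpha,\omega_\beta)=\langle\omega_\beta,(\omega_\alpha)_0\omega_\beta\rangle\ge0,\qquad
B(\omega_\alpha,\omega)=B(\omega_\alpha,\omega_\alpha)=c_\alpha/2 .
\]
Pairing (\ref{sum}) with $\omega_\alpha$ gives $c_\alpha\ge t_\alpha c_\alpha$, which is impossible.

Let $1<k<2$. A long root then has $0<c_\alpha<\frac12$, and no unitary positive energy Virasoro module has such a central charge \cite{FQS}.

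Let $k>2$. By (\ref{low}), $\sigma=1$ on $N_2+N_3$. At these levels the universal parafermion algebra of $sl_2$ is generated by its vectors of weights two and three; see \cite{DLWY} and \cite[Corollary 1]{AW}. Its image in $N$ associated with a long root is therefore fixed by $\sigma$. So the $\theta_0$-form is positive definite on the simple $sl_2$ parafermion algebra of level $k$. By III with $G=U(1)$, the sector of charge $n\alpha$ is definite of sign $\varepsilon(\alpha)^n$. It contains $e(-1)^n\one$, and
\[
\|e(-1)^n\one\|^2=n!\,k(k-1)\cdots(k-n+1).
\]
The case $n=1$ gives $\varepsilon(\alpha)=1$. So none of these numbers is negative, and $k$ is an integer. This proves I.

We turn to the completeness of the list of primary fields, starting with $\g=sl_2$, $k=-K<-2$ and $C=N$. It is known that the irreducible $N$-modules have one-dimensional tops and occur in affine weight modules \cite{AW}. We need a form of this result which keeps track of reality, and we derive it from a functional equation.

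Let $V^0=N\otimes F_0^\h$ be the neutral part of $V$. Neutral monomials in commuting variables are products of Cartan variables and $ef$-bilinears. By induction on the length of a monomial, $V^0$ is therefore strongly generated by $h$ and the vectors $f(-n)e(-1)\one$, $n\ge1$.

Let $\tau$ be the automorphism $e\leftrightarrow f$, $h\mapsto-h$. The map $\tau e^{L_1}(-1)^{L_0}$ induces an anti-automorphism of the Zhu algebra of $V^0$ \cite{Z}, whose square is the identity. Modulo derivatives,
\[
e(-n)f(-1)\one\equiv(-1)^{n-1}f(-n)e(-1)\one .
\]
So this map fixes the generators of the associated graded algebra, which is commutative. It is thus unipotent on each term of the weight filtration, and hence is the identity. It follows that the Zhu algebra is commutative.

An irreducible $V^0$-module therefore has a one-dimensional top. It is determined by the eigenvalues $\chi(u)$ of the zero modes $u_0$ on the top. Suppose that it has a nondegenerate invariant Hermitian form. The involution $\theta$ is $\tau$ composed with complex conjugation in the basis $e,h,f$. So (\ref{adj}) shows that $\chi$ is real on real vectors.

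We use Zhu's second vertex algebra structure $Y[u,y]=Y(e^{yL_0}u,e^y-1)$. Its translation operator is $L_{-1}+L_0$, and $\chi$ vanishes on $(L_{-1}+L_0)V^0$. For $u,v\in V^0$, associativity shows that $\chi(Y[u,t]v)$ is the expansion at $t=0$ of the top matrix element of $\sum_{n\ge0}e^{-nt}u_nv_{-n}$. This is a rational function of $e^t$ whose only pole is at $1$. Its value at $0$ and at $\infty$ is $\chi(u)\chi(v)$. Put
\[
\delta(y)=e^y-2+e^{-y},\qquad \beta(y)=\delta(y)\,Y[f,y]e,\qquad \varphi(y)=\chi(\beta(y)).
\]
The coefficients of $\beta$ strongly generate $V^0$. So the power series $\varphi$ determines the module. Its constant term is $-K$.

By locality,
\[
P=\prod_{i,j=1}^2\delta(x_i-y_j)\;\chi\bigl(Y[f,x_1]Y[e,y_1]Y[f,x_2]Y[e,y_2]\one\bigr)
\]
is a translation invariant power series, symmetric in $x_1,x_2$. In the variables $t=y_1-y_2$ and $\eta_i=x_i-y_i$ it equals
\[
\delta(t+\eta_1)\,\delta(t-\eta_2)\,\chi\bigl(Y[\beta(\eta_1),t]\beta(\eta_2)\bigr).
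\]
Each coefficient in $\eta_1,\eta_2$ is thus rational in $e^t$. It is regular at $1$ and has poles of order at most two at $0$ and $\infty$. Hence
\[
P=\sum_{|n|\le2}e^{nt}P_n(\eta_1,\eta_2),\qquad P_2=e^{\eta_1-\eta_2}\varphi(\eta_1)\varphi(\eta_2).
\]

So $P$ is killed by $\prod_{|n|\le2}(\partial_{x_1}+\partial_{y_1}-n)$. By symmetry we may replace $\partial_{x_1}+\partial_{y_1}$ with $\partial_{x_2}+\partial_{y_1}=\partial_t-\partial_{\eta_1}+\partial_{\eta_2}$. The coefficient of $e^{2t}$ in the resulting equation gives
\[
\prod_{|n|\le2}(\partial_{\eta_1}-\partial_{\eta_2}-n)\,\varphi(\eta_1)\varphi(\eta_2)=0 .
\]
Equivalently, for some power series $q_n$,
\begin{equation}\label{fe}
\varphi(y)\varphi(x-y)=\sum_{|n|\le2}q_n(x)e^{ny}.
\end{equation}

Apply $\partial_x+\partial_y$ to the logarithm of (\ref{fe}) and set $x=0$. We find $\varphi'/\varphi=\rho(e^y)$ with $\rho$ rational. In particular all these series converge near zero. For each small $x$, equation (\ref{fe}) now gives
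\[
\rho(z)-\rho(e^x/z)=z\,\partial_z\log\sum_{|n|\le2}q_n(x)z^n .
\]
For generic $x$ the two terms on the left have no common pole in $\mathbb C^\times$. So the poles of $\rho(z)/z$ there are simple, with positive integer residues. The right side is bounded at infinity for all small $x$, so $\rho$ is regular at $0$ and $\infty$. Therefore $\varphi(y)$ is an exponential times a polynomial in $e^y$ with nonzero constant term. By (\ref{fe}) the degree of this polynomial is at most two. Thus
\begin{equation}\label{phi}
\varphi(y)=-e^{sy}\bigl(a_+e^y+K-a_+-a_-+a_-e^{-y}\bigr).
\end{equation}

Let $M$ be an irreducible unitary $N$-module, and apply this to $M\otimes F_0^\h$. Then $\varphi$ is real. By linear independence of exponentials, $s$ and $a_\pm$ are real. Let $R$ be the irreducible weight module of $sl_2$ with a vector $w$ such that
\[
hw=(a_+-a_-)w,\qquad few=-a_+w .
\]
As the parameters are real, $R$ and $W=L_k(R)$ have nondegenerate invariant Hermitian forms with $\|w\|^2=1$. Let $\mu$ be the charge of $w$. We have
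\[
f(n)e(-n)w=-(nK+a_+-a_-)w\qquad(n\ge1).
\]
Summing the series, we find that the $V^0$-module $\Omega(W)_\mu\otimes F^\h_\mu$ has the function (\ref{phi}) with $s=0$. By (\ref{shift}), the factor $e^{sy}$ only changes the Fock charge. Hence $M\cong\Omega(W)_\mu$.

An invariant form on an irreducible module is unique up to a factor, so $\Omega(W)_\mu$ is positive definite. By $(*)$, so is $\Omega(W)$. It contains $R$, which is therefore unitary. If $R=D_j^+$ with lowest vector $v$, then $f(-1)v\in\Omega(W)$ has square norm $(K-2j)\|v\|^2$. So $j\le K/2$. The case of $D_j^-$ is symmetric. Thus $W$ is allowed.

Now let $C$ be any of the unitary algebras, and let $M$ be an irreducible unitary $C$-module. It contains an irreducible submodule $M^0$ over $C^0=N\otimes F_0^\fb$. This is a tensor product of irreducible unitary modules over the factors. At a positive integer level, every irreducible parafermion module is a sector of an integrable module \cite{DR}. The negative levels have just been treated. Therefore
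\[
M^0\cong\Omega(W)_\mu\otimes F_p^\fb,
\]
with $W$ allowed and $p\in\fb_\R$.

To obtain (\ref{int}), let $u\ne0$ have lowest weight in $\Omega_\la$, $\la\in\Lambda$, and put $v=\theta u$. Consider the expectation value of $Y(Y(v,z)u,1)$ in a top vector of $\Omega(W)_\mu$. Computed in $M$ or in $W$, it is a rational function of $z$. It is nonzero, because the leading term of $Y(v,z)u$ is a nonzero multiple of $\one$. The action on $M^0$ comes from that on $W$ by the shift $x=\tilde p-\mu$. By (\ref{shift}), the ratio of the two functions is $(1+z)^{-x\cdot\la}$. So $x\cdot\la$ is an integer, which is (\ref{int}).

We can thus form $M'=M(W,\mu,p)$. Its summands $M'^\la$ are irreducible $C^0$-modules. Each equals $C^\la M'^0$, the span of the modes of $C^\la$ applied to $M'^0$. Let $J\subset M'\oplus M$ be the graph of an isomorphism $M'^0\to M^0$. By associativity, $C^{-\la}C^\la J\subset J$. If $(0,w)\in C^\la J$, it follows that $C^{-\la}w=0$, and so $w=0$. Hence the submodule $\sum_\la C^\la J$ is the graph of a homomorphism of $M'$ onto $M$.

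It remains to show that each module $M'$ of the form (\ref{M}) is irreducible. Suppose that $M'^0\cong M'^\la$ with $\la\ne0$. The same graph argument gives an endomorphism which maps $M'^{n\la}$ onto $M'^{(n+1)\la}$ for every $n$. This contradicts the finite dimension of the $L_0$-eigenspaces. So $M'^0$ occurs in $M'$ only once. Since it generates $M'$, all endomorphisms of $M'$ are scalars. A unitary module with this property is irreducible, and II is proved.

The results extend in two directions. First, gauging a further symmetry cannot remove the ghosts of a coset theory. Indeed, take $\h=0$ in III, and let $G$ be a finite or compact group commuting with $\theta$. If the form of $\theta$ is positive definite on the $G$-invariant part of a simple algebra, then the whole algebra is unitary.

Second, among abelian subalgebras $\fa\subset\g$ with nondegenerate form, only those contained in a Cartan subalgebra can give unitary cosets. Otherwise some $x\in\fa$ has a nonzero nilpotent part $x_{\rm n}$. It commutes with the centralizer of $x$ and, being nilpotent, is orthogonal to it. So $x_{\rm n}$ is a current of the coset lying in the radical of $B$. Statement I therefore covers all nondegenerate abelian isotropy algebras.

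\end{document}
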